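\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\Al}{\mathbb{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\HA}{\textup{HA}$^\omega$}
\newcommand{\EHA}{\textup{E-HA}$^\omega$}
\newcommand{\ACFT}{\textup{AC}$_{\mathrm{FT}}$}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\PATH}{\mathrm{PATH}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\cc}{{}^\frown}
\newcommand{\para}{\par\smallskip\noindent}
\newenvironment{rem}{\para\small{\bfseries Remark.}\ }{\par\smallskip}

\begin{document}

\title[Well founded memories]{Well founded memories:\\
choice in all finite types without\\ relativized dependent choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

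\begin{abstract}
In intuitionistic arithmetic of finite types, does the axiom of choice AC imply the scheme RDC of
relativized dependent choice? We show that it does not, even with extensionality, and even in the set
theory IZF: choice in all finite types is consistent with a $\Pi^0_1$ binary tree which has a root, a
child for each node, and no infinite path. We also show that RDC is not finitely axiomatizable over AC.
Two ingredients are used:\\
-~~Programs which come with a forcing condition and have access to a \emph{global memory}, resembling those of
Krivine's realizability algebras.\\
-~~Conditions which are \emph{well founded trees}. Countably many extensions of one condition can be
merged, while a sequence of successive extensions may have no bound.
\end{abstract}

\maketitle

\section*{Introduction}\noindent
Intuitionistic arithmetic of finite types \HA\ is a traditional setting for the constructive
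analysis of Bishop~\cite{bishop}. One adds to it the axiom of choice, for all types $\sigma,\tau$:
\[\tag{AC}
\forall x^\sigma\exists y^\tau F(x,y)\to\exists g^{\sigma\to\tau}\forall x^\sigma F(x,gx).
\]
Many recursive constructions can be continued only from those objects which satisfy some
invariant~$A$. They call for the scheme of \emph{relativized dependent choice}:
\[\tag{RDC}
\begin{gathered}
\forall x^\sigma\big(A(x)\to\exists y^\sigma(A(y)\land B(x,y))\big)\to\\
\forall x^\sigma\big(A(x)\to\exists f^{0\to\sigma}(f0=x\land\forall n\,B(fn,f(n+1)))\big).
\end{gathered}
\]
The question whether RDC follows from AC goes back to the work of Goodman and Myhill~\cite{GM} on the
formalization of Bishop's book. I know of no answer in the literature. If $A$ is decidable, the
implication is immediate. In general, the hypothesis of RDC says nothing about an arbitrary $x$, so
that AC cannot be applied to it directly.

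\para
The known interpretations do not separate the two schemes. Goodman~\cite{goodman} showed that
\HA\,+\,AC\,+\,RDC is conservative over first order Heyting arithmetic, Beeson~\cite{beeson} added
extensionality, and Frittaion~\cite{frittaion} obtained such results for intuitionistic set theories.
Thus no arithmetical sentence can distinguish them. The usual realizability models of AC also satisfy
RDC, because a deterministic program which realizes the hypothesis of RDC can be iterated.\\
In classical logic, Jensen proved that \emph{countable} choice does not imply dependent choice
(see~\cite[ch.~8]{jech}), and Friedman, Gitman and Kanovei~\cite{FGK} did the same for second order
arithmetic. But no classical model can help with the present question, since it satisfies RDC as soon
as it satisfies AC.

\para
We give a negative answer, in two strong forms:\\
i)~AC and extensionality are consistent with the existence of a $\Pi^0_1$ binary tree which has a
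root, a child for each node, and no infinite path (theorem~\ref{main1}).\\
ii)~For each $n$, AC, extensionality and excluded middle for all formulas with quantifiers of type
level $\le n$ do not prove RDC, even for $\sigma=0$ (theorem~\ref{main2}). Hence no finite set of
sentences axiomatizes RDC over AC (corollary~\ref{hierarchy}).\\
Both independence results hold over IZF, with choice for \emph{arbitrary} families of inhabited sets
indexed by a finite type. In (i), the tree is defined from a function parameter, and $\Pi^0_1$ cannot
be replaced with $\Sigma^0_1$. In (ii), the bound $n$ cannot be removed (proposition~\ref{easy}).

\para
The method has a parallel in Krivine~\cite{krivine}. In order to realize a well ordering of $\mathbb R$, he
pairs each program with a forcing condition, which is handled through a global memory. A
\emph{countable downward chain condition} then provides a single condition below a whole sequence of
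successive choices. We also have programs, conditions and a memory, but the chain
condition fails here. Our memory holds nodes of the tree under study, its addresses form a well founded
tree, and this tree of addresses is the condition. Independent choices can always be stored side by
side, which gives countable choice. A program reads the same memory whatever its argument, which gives
choice in the higher types. An infinite sequence of dependent choices would need an infinite branch of
addresses.\\
Since our logic is intuitionistic, we do not use the realizability algebras of~\cite{krivine}
themselves. Programs are continuous functionals, and forcing is that of a topos of sheaves.

\para
Several ideas are borrowed. Trees without infinite branches are the supports in the models
of~\cite{jech,FGK}. Continuous functionals are described by means of convergence in~\cite{hyland}.
Sheaves over sites of spaces are used in~\cite{johnstone,HM,EX}. Cohen, Abreu Faro and
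Tate~\cite{CFT} showed that non-determinism can refute countable choice, and that a memory restores~it.

\begin{rem}
Our theorems apply to the extensional system \EHA\ and to its subsystems, in particular to the neutral
and the weakly extensional forms of \HA. There is also an intensional variant, with a decidable equality
in every type~\cite{troelstra}. It is not a subsystem of \EHA, and we do not treat it. The metatheory
is ZFC.
\end{rem}

\section{Choice and dependent choice}\noindent
The \emph{types} are built from $0$ (the integers) with $\times$ and $\to$. Their \emph{level} is given
by $\lev(0)=0$, $\lev(\sigma\times\tau)=\max(\lev(\sigma),\lev(\tau))$ and
$\lev(\sigma\to\tau)=\max(\lev(\sigma)+1,\lev(\tau))$. The \emph{pure type} $n+1$ is $n\to0$.

\para
\EHA\ is Heyting arithmetic in these types, with combinators, recursors, induction for all formulas, and
extensionality~\cite{troelstra}. Its atomic formulas are the equations of type~$0$. Equality in the
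higher types is defined pointwise. All schemes admit parameters of every type.

\para
{\bfseries Notation.}\\
EM$_n$ is the scheme $F\lor\neg F$, where all quantifiers of $F$ are of level $\le n$.\\
RDC$^n$ is the part of RDC in which all quantifiers of $A$ are of level $\le n$. The type $\sigma$ and
the formula $B$ remain arbitrary.\\
In IZF (intuitionistic Zermelo--Fraenkel set theory, with collection), each type denotes a set, obtained
from $\omega$ by products and function sets. \ACFT\ is the scheme: \emph{every family of inhabited sets
indexed by the type $\sigma$ has a choice function.} Thus IZF\,+\,\ACFT\ contains \EHA\,+\,AC.

\begin{prop}\label{easy}
In \EHA\textup{\,+\,AC}, the hypothesis $\forall x\forall z(A_0(x,z)\lor\neg A_0(x,z))$ implies every
instance of \textup{RDC} in which $A(x)$ is $\exists z\,A_0(x,z)$.\\
In particular, \textup{RDC} is provable when $A$ is $\Sigma^0_1$, and \textup{EM}$_n$ implies
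\textup{RDC}$^n$.
\end{prop}

\begin{proof}
Assume the hypothesis of RDC. By cases on $A_0(x,z)$, for every pair $(x,z)$ there is a pair $(y,z')$
such that $A_0(x,z)\to A_0(y,z')\land B(x,y)$. By AC, such a pair is given by a functional~$g$.
If $A(x)$, take $z$ such that $A_0(x,z)$, and let $fn$ be the first component of $g^n(x,z)$.
\end{proof}

\subsection*{The path principles}\noindent
Let $\Al$ be one of the alphabets $\{0,1\}$ and $\NN$. Finite words over $\Al$ are identified with
integers, by a primitive recursive bijection. We write $\langle\rangle$ for the empty word, $|s|$ for
the length of $s$, and $f\rs m$ for the word $f(0)\ldots f(m-1)$. The \emph{children} of $s$ are the
words $s\cc a$. When $\Al=\{0,1\}$, a positive integer which is used as a letter is read as $1$.

\para
Let $\delta$ be a type, and $\alpha$ a variable of type $0\times\delta\to0$. We put:
\begin{align*}
T_\alpha(s)&\equiv\forall d^\delta\,\alpha(s,d)=0\,;\\
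\Ext(\alpha)&\equiv T_\alpha(\langle\rangle)\land
 \forall s\,(T_\alpha(s)\to\exists a\,T_\alpha(s\cc a))\,;\\
\PATH(\Al,\delta)&\equiv\forall\alpha\,(\Ext(\alpha)\to\exists f\,\forall m\,T_\alpha(f\rs m)).
\end{align*}
The sentence $\PATH(\Al,\delta)$ follows from RDC$^{\lev(\delta)}$ with $\sigma=0$: take $T_\alpha$
for $A$, and let $B(s,t)$ say that $t$ is a child of $s$ and that $T_\alpha(t)$. These are the sentences
which we shall show to be unprovable.

\begin{rem}
It is convenient not to ask that $T_\alpha$ be closed under prefixes. If $\Ext(\alpha)$ holds, the words
all prefixes of which are in $T_\alpha$ form a tree in the usual sense. It has a root, a child for each
node, and the same paths as $T_\alpha$. It is $\Pi^0_1$ when $\delta=0$.
\end{rem}

\section{Conditions, memory and programs}\label{sec_mem}

\subsection*{Continuous functionals}\noindent
We fix an infinite regular cardinal $\lambda$. The case $\lambda=\omega$ is enough for
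theorem~\ref{main1}. Sequences written $(x_\xi)$ are indexed by $\xi<\lambda$, and ``eventually'' means
``for all large enough $\xi<\lambda$''.

\para
A \emph{space} is a set with a relation $x_\xi\to x$ between sequences and points, such that:\\
$\bullet$~~the constant sequence with value $x$ converges to $x$;\\
$\bullet$~~if $x_\xi\to x$, and $y_\xi=x_\xi$ eventually, then $y_\xi\to x$.\\
A map is \emph{continuous} if it preserves this relation. A subset has the induced convergence, and a
product has the componentwise one. A space is \emph{discrete} if $x_\xi\to x$ implies that $x_\xi=x$
eventually. A subset $V$ is \emph{open} if $x_\xi\to x\in V$ implies that $x_\xi\in V$ eventually.\\
The space $E^D$ consists of the continuous maps from $D$ into $E$. In this space, $f_\xi\to f$ means
that $f_\xi(x_\xi)\to f(x)$ whenever $x_\xi\to x$.

\begin{lem}\label{spaces}\ \\
\textup{i)}~Currying is a bijection between the continuous maps $Z\times D\to E$ and the continuous
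maps $Z\to E^D$.\\
\textup{ii)}~If $D$ is discrete, $E^D$ consists of all maps, with pointwise convergence. If, moreover,
$E$ is discrete and $|D|<\lambda$, then $E^D$ is discrete.\\
\textup{iii)}~The inverse image of an open set by a continuous map is open. An open subset of an open
subspace is open. A map which is continuous on each piece of a partition into open sets is continuous.
\end{lem}

\begin{proof}
i)~If $g:Z\times D\to E$ is continuous, so is each $g(z,\cdot)$, because constant sequences converge.
The rest is the definition of convergence in $E^D$.\\
ii)~Convergent sequences of $D$ are eventually constant, which gives the first assertion. The second
follows, since fewer than $\lambda$ indices have a bound in $\lambda$.\\
iii)~The first assertion is clear. For the other two, let $x_\xi\to x\in V$, with $V$ open. After
replacing an initial segment of the sequence with $x$, we have a convergent sequence of the subspace $V$.
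\end{proof}

\noindent
We put $C_0=\NN$ (discrete), $C_{\sigma\times\tau}=C_\sigma\times C_\tau$ and
$C_{\sigma\to\tau}=C_\tau^{\,C_\sigma}$.\\
Until the end of section~\ref{sec_tree}, we also fix an alphabet $\Al$ and a type $\delta$, and we assume:
\[\tag{H}
C_\delta\text{ is discrete, and contains }\lambda\text{ distinct points }d_\xi\ (\xi<\lambda).
\]
By lemma~\ref{spaces}(ii), the space $C_{0\times\delta\to0}$ consists of all maps
$\alpha:\NN\times C_\delta\to\NN$, with pointwise convergence. For such a map, $T_\alpha$ denotes the
set of words $s$ such that $\alpha(s,d)=0$ for all $d\in C_\delta$. We say that $\alpha$ is
\emph{extendible} if $\langle\rangle\in T_\alpha$ and every element of $T_\alpha$ has a child in
$T_\alpha$. For example, the zero map is extendible.

\subsection*{Conditions}\noindent
A \emph{condition} is a non-empty set $W$ of finite sequences of integers, which is closed under
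prefixes and has no infinite branch. Up to isomorphism, it is an arbitrary countable rooted tree without
infinite branch. Its nodes are called \emph{addresses}.\\
An \emph{extension} $i:W\to W'$ is an injective map between conditions, which preserves the root and the
relation ``is a child of''.

\begin{lem}[Countable amalgamation]\label{amalg}
Let $i_k:W\to W_k$ be a countable family of extensions. There are extensions $j:W\to W'$ and
$j_k:W_k\to W'$ such that $j_k\circ i_k=j$ for every $k$.
\end{lem}

\begin{proof}
Take disjoint copies of $W$ and of the trees $W_k$, and identify $i_k(w)$ with $w$ for every $w\in W$.
We obtain a countable rooted tree. A branch either stays in $W$, or leaves it for some $W_k$, in which
it is then entirely contained. In both cases, it is finite.
\end{proof}

\begin{rem}
This lemma can be compared with the countable downward chain condition of~\cite{krivine}. The latter
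fails here. If $W_m$ is a single branch of length $m$, the extensions $W_0\to W_1\to W_2\to\cdots$ have
no compatible extensions into a common condition, since these would give an infinite branch.
\end{rem}

\subsection*{The memory}\noindent
A \emph{memory state} over $W$ is a pair $(\alpha,c)$, where $\alpha$ is extendible, and
$c:W\to T_\alpha$ sends the root to $\langle\rangle$ and each child of $w$ to a child of $c(w)$. The word
$c(w)$ is the \emph{content} of the address $w$. The map $c$ need not be injective.\\
We denote by $M_W$ the space of memory states over $W$, with pointwise convergence of both components
(the set of words is discrete). Each extension $i:W\to W'$ gives a continuous map
$i^*:M_{W'}\to M_W$, namely $i^*(\alpha,c)=(\alpha,c\circ i)$.

\begin{lem}\label{onto}
The map $i^*$ is onto.
\end{lem}

\begin{proof}
Fill the new addresses by induction on their depth. This is possible because every element of
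$T_\alpha$ has a child in $T_\alpha$.
\end{proof}

\noindent
Words which are not stored in the memory can be removed from $T_\alpha$ by an arbitrarily small change:

\begin{lem}[Erasure]\label{erase}
Let $(\alpha,c)\in M_W$, and let $D$ be a set of words, disjoint from $c[W]$, such that every element of
$T_\alpha\setminus D$ has a child in $T_\alpha\setminus D$.\\
Then there is a sequence $(\alpha_\xi,c)\to(\alpha,c)$ in $M_W$, such that
$T_{\alpha_\xi}=T_\alpha\setminus D$ for every $\xi$.
\end{lem}

\begin{proof}
Put $\alpha_\xi(t,d_\xi)=1$ for $t\in D$, and let $\alpha_\xi$ agree with $\alpha$ elsewhere. Then
$T_{\alpha_\xi}=T_\alpha\setminus D$. This set contains $c[W]$, and in particular $\langle\rangle$, so
that $(\alpha_\xi,c)\in M_W$. Since the $d_\xi$ are distinct, each value of $\alpha$ is changed for at
most one $\xi$. Therefore $\alpha_\xi\to\alpha$.
\end{proof}

\subsection*{Stages and programs}\noindent
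A \emph{stage} is a triple $S=(W,\gamma,U)$, where $W$ is a condition, $\gamma$ is a type, and $U$ is
an open subset of $M_W\times C_\gamma$. A point $u=(\mu,x)$ of $U$ consists of a memory state and an
argument. The stage is said to be \emph{empty} if $U=\emptyset$.\\
A \emph{program of type $\sigma$ at $S$} is a continuous map from $U$ into $C_\sigma$. We denote by
$P_\sigma(S)$ the set of these programs.

\para
A \emph{morphism} from $S'=(W',\gamma',U')$ to $S$ is a pair $(i,h)$, where $i:W\to W'$ is an extension
and $h:U'\to U$ is a continuous map of the form $h(\mu,x)=(i^*\mu,h_1(\mu,x))$.\\
With the obvious composition, the stages form a small category. Composition with $h$ makes each
$P_\sigma$ a presheaf on it.

\para
{\bfseries Notation.} Given $S=(W,\gamma,U)$, we use three kinds of stages, each with an obvious
morphism to $S$:\\
$\bullet$~~$S|V=(W,\gamma,V)$, for an open set $V\subseteq U$;\\
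$\bullet$~~$S^i=(W',\gamma,U^i)$, for an extension $i:W\to W'$, where
$U^i=\{(\mu,x)\,;\ (i^*\mu,x)\in U\}$;\\
$\bullet$~~$S\times\sigma=(W,\gamma\times\sigma,U\times C_\sigma)$, for a type $\sigma$.

\para
A morphism $S'\to S\times\sigma$ is the same thing as a morphism $S'\to S$ together with a program in
$P_\sigma(S')$. We have $(S^i)^j=S^{j\circ i}$, and:
\[\tag{$*$}
(S\times\sigma)^i=S^i\times\sigma.
\]
This last equality expresses that the memory is \emph{global}: an extension is made once for all values
of the argument. It will give the axiom of choice.

\section{Forcing}

\subsection*{The model $\cN$}\noindent
A sieve $R$ on a stage $S=(W,\gamma,U)$ is said to \emph{cover} $S$ if there are an extension
$i:W\to W'$ and a countable partition $(V_k)$ of $U^i$ into open sets, such that every morphism
$S^i|V_k\to S$ is in $R$. We allow empty pieces, and also the empty partition of the empty set.

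\begin{prop}\label{topology}
The covering sieves form a Grothendieck topology. The empty sieve covers $S$ if and only if $S$ is empty.
\end{prop}

\begin{proof}
The maximal sieve covers, by means of the identity and the trivial partition. Now let $R$ cover $S$, by
means of $i:W\to W'$ and $(V_k)$.

\para
$\bullet$~~\emph{Stability.} Let $(e,h)$ be a morphism from $S_1=(W_1,\gamma_1,U_1)$ to $S$. By
lemma~\ref{amalg}, there are extensions $i_1:W_1\to W_2$ and $e':W'\to W_2$ such that
$i_1\circ e=e'\circ i$. Put:
\[h'(\mu,x)=(e'^*\mu,\ h_1(i_1^*\mu,x))\quad\text{for }(\mu,x)\in U_1^{i_1}.\]
Since $i^*e'^*\mu=e^*i_1^*\mu$, this point is in $U^i$. Thus $(e',h')$ is a morphism
$S_1^{i_1}\to S^i$, which commutes with the morphisms to $S$. The extension $i_1$ and the open sets
$h'^{-1}(V_k)$ show that the inverse image of $R$ covers $S_1$.

\para
$\bullet$~~\emph{Transitivity.} Let $R'$ be a sieve on $S$, whose inverse image by each element of $R$
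is covering. For each $k$, its inverse image on $S^i|V_k$ covers by means of an extension
$i_k:W'\to W_k$ and a partition $(V_{k,l})_l$ of $V_k^{i_k}$. Lemma~\ref{amalg} gives $j:W'\to W''$
and $j_k:W_k\to W''$ such that $j_k\circ i_k=j$.\\
The sets $V_k^j$ form a partition of $U^{j\circ i}$. For fixed $k$, the sets $V_{k,l}^{j_k}$ form a
partition of $(V_k^{i_k})^{j_k}=V_k^j$. So the sets $V_{k,l}^{j_k}$, for all $k,l$, form a countable
open partition of $U^{j\circ i}$. The morphism $S^{j\circ i}|V_{k,l}^{j_k}\to S$ factors through
$S^{i_k\circ i}|V_{k,l}\to S$, which is in $R'$. Hence $R'$ covers $S$.

\para
Finally, $U^i\to U$ is onto by lemma~\ref{onto}, which gives the last assertion.
\end{proof}

\noindent
Our model is the topos $\cN$ of sheaves on this site. We use the following standard facts
\cite[ch.~III and~VI.7]{MM}.\\
Sheafification preserves finite products. The map from a presheaf to its associated sheaf is locally
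injective and locally surjective, and every map of presheaves with these two properties induces an
isomorphism of the associated sheaves. The natural numbers object is the sheaf associated with the
constant presheaf $\NN$.\\
Intuitionistic higher order arithmetic, and therefore \EHA, is sound for the forcing relation
$S\Vdash F$. The parameters of $F$ are sections of sheaves over $S$, which we restrict along morphisms
without changing their names. We need the following clauses:

\para
$\bullet$~~$S\Vdash\bot$ iff the empty sieve covers $S$.\\
$\bullet$~~$S\Vdash a=b$ iff the sections $a,b$ are equal.\\
$\bullet$~~$S\Vdash F\to F'$ iff, for every $S'\to S$, $S'\Vdash F$ implies $S'\Vdash F'$.\\
$\bullet$~~$S\Vdash(\forall y\in G)F(y)$ iff $S'\Vdash F(b)$ for every $S'\to S$ and every $b\in G(S')$.\\
$\bullet$~~$S\Vdash(\exists y\in G)F(y)$ iff $S$ is covered by the morphisms $S'\to S$ such that
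$S'\Vdash F(b)$ for some $b\in G(S')$.

\para
Forcing is preserved by restriction. It is also \emph{local}: a formula which is forced on a covering
sieve of $S$ is forced at $S$. A sentence is \emph{valid in $\cN$} if every stage forces it. By
proposition~\ref{topology}, $\bot$ is not valid, since there are non-empty stages.

\subsection*{The finite types}\noindent
Let $N_\sigma$ be the sheaf associated with $P_\sigma$. By lemma~\ref{onto}, two programs which agree on
a covering sieve are equal. Thus we consider $P_\sigma(S)$ as a subset of $N_\sigma(S)$, and an equation
between programs is forced exactly when it holds at every point.

\begin{lem}\label{witness}
Let $S$ be a stage and $G$ a sheaf.\\
\textup{i)}~For every $b\in N_\sigma(S)$, there is an extension $i$ such that the restriction of $b$
to $S^i$ is a program.\\
\textup{ii)}~$S\Vdash(\exists y\in G)F(y)$ if and only if there are an extension $i$ and $b\in G(S^i)$
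such that $S^i\Vdash F(b)$. When $G=N_\sigma$, we can take for $b$ a program.
\end{lem}

\begin{proof}
i)~By local surjectivity, there are an extension $i$ and a countable open partition $(V_k)$ of $U^i$,
such that $b$ is a program $p_k$ on each $S^i|V_k$. By lemma~\ref{spaces}(iii), the union $p$ of the
$p_k$ is a program at $S^i$. The sections $p$ and $b$ agree on a covering sieve of $S^i$, so they are
equal at $S^i$.

\para
ii)~The condition is sufficient, because $S^i\to S$ generates a covering sieve. Conversely, suppose that
the formula is forced. We obtain an extension $i$, a countable open partition $(V_k)$ of $U^i$, and
sections $b_k\in G(S^i|V_k)$ such that $S^i|V_k\Vdash F(b_k)$.\\
These sections are compatible. Indeed, a morphism $S'\to S^i$ factors through $S^i|V_k$ in at most one
way. If it factors through two different pieces, then $S'$ is empty, and $G(S')$ has only one element.
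Thus the $b_k$ are the restrictions of one section $b\in G(S^i)$, and $S^i\Vdash F(b)$ by locality.
The last assertion follows from (i), with one more extension.
\end{proof}

\begin{rem}
A witness of an existential statement is therefore a pair, made of a program and a stronger condition.
This corresponds to the pairs (term, condition) of~\cite{krivine}.
\end{rem}

\begin{thm}\label{types}
$N_0$ is the natural numbers object of $\cN$. We have $N_{\sigma\times\tau}\cong N_\sigma\times N_\tau$
and $N_{\sigma\to\tau}\cong N_\tau^{\,N_\sigma}$. On programs, application and the primitive recursive
functions are computed pointwise.
\end{thm}

\begin{proof}
Consider the map from the constant presheaf $\NN$ to $P_0$. It is locally surjective, because the fibers
of a program of type $0$ form a countable open partition. It is locally injective, because distinct
constants agree only on empty stages. Thus $N_0$ is the natural numbers object. A primitive recursive
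function takes its usual values on constants, and so it acts pointwise on programs. The case of products
follows from $P_{\sigma\times\tau}=P_\sigma\times P_\tau$.

\para
The stage $S\times\sigma$ represents the presheaf $\mathrm{Hom}(-,S)\times P_\sigma$. Hence, for every
sheaf $G$, we have a bijection, natural in $S$:
\[\tag{$**$}
G^{N_\sigma}(S)\ \cong\ \mathrm{Hom}\big(\mathrm{Hom}(-,S)\times P_\sigma\,,\,G\big)
\ \cong\ G(S\times\sigma).
\]
Given $S'\to S$, the value of $g\in G(S\times\sigma)$ at a program $x\in P_\sigma(S')$ is the
restriction of $g$ along the corresponding morphism $S'\to S\times\sigma$.\\
Take $G=N_\tau$. By lemma~\ref{spaces}(i), we obtain a natural injection:
\[P_{\sigma\to\tau}(S)\ \cong\ P_\tau(S\times\sigma)\ \subseteq\ N_\tau(S\times\sigma)
\ \cong\ N_\tau^{\,N_\sigma}(S),\]
under which application is pointwise. By lemma~\ref{witness}(i), each element of
$N_\tau(S\times\sigma)$ becomes a program at some stage $(S\times\sigma)^i$. By $(*)$, this program is an
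element of $P_{\sigma\to\tau}(S^i)$. Thus the injection is locally surjective, and it induces the desired
isomorphism.
\end{proof}

\noindent
So the type $\sigma$ is interpreted in $\cN$ by the sheaf $N_\sigma$. By locality and
lemma~\ref{witness}(i), a universal quantifier of type $\sigma$ needs to be checked on programs only.

\subsection*{The axiom of choice}

\begin{thm}[Choice]\label{choice}
For every type $\sigma$, every sheaf $G$ and every formula $F$ with parameters, each stage at which these
parameters are defined forces:
\[\forall x^\sigma(\exists y\in G)F(x,y)\to(\exists g\in G^{N_\sigma})\forall x^\sigma F(x,gx).\]
In particular, \EHA\textup{\,+\,AC} is valid in $\cN$.
\end{thm}

\begin{proof}
Suppose that $S$ forces the hypothesis. Let $\dot x\in P_\sigma(S\times\sigma)$ be the last projection.
Then $S\times\sigma\Vdash(\exists y\in G)F(\dot x,y)$. By lemma~\ref{witness}(ii) and $(*)$, there are an
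extension $i$ and $g\in G(S^i\times\sigma)$ such that $S^i\times\sigma\Vdash F(\dot x,g)$.\\
By $(**)$, we consider $g$ as an element of $G^{N_\sigma}(S^i)$. Given $S'\to S^i$ and
$x\in P_\sigma(S')$, we restrict along the corresponding morphism $S'\to S^i\times\sigma$, and we get
$S'\Vdash F(x,gx)$. Thus $S^i\Vdash\forall x^\sigma F(x,gx)$, and $S$ forces the conclusion by
lemma~\ref{witness}(ii).
\end{proof}

\noindent
By a theorem of Fourman~\cite{fourman} and Hayashi~\cite{hayashi}, every Grothendieck topos gives an
interpretation of IZF. Its sets are the sections of the sheaves $\mathbf V_\beta$ obtained by iterating
the power object along the ordinals. In it, $\omega$, products, power sets and function sets are given by
the natural numbers object, products, power objects and exponentials. In particular, a sentence of \EHA\
has the same value in this interpretation as in the topos.

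\begin{cor}\label{IZF}
Every sentence of \EHA\ which is provable in \textup{IZF\,+\,}\ACFT\ is valid in $\cN$.
\end{cor}

\begin{proof}
We must check \ACFT. A family $(A_x)$ of inhabited sets, indexed by the type $\sigma$, is a section of some
$\mathbf V_\beta$. By transitivity, the elements of the sets $A_x$ are also in $\mathbf V_\beta$. We apply
theorem~\ref{choice} with $G=\mathbf V_\beta$ and the formula $y\in A_x$. The graph of the resulting
function is a set of a higher rank, and it is a choice function.
\end{proof}

\section{The generic tree}\label{sec_tree}\noindent
At every stage, we have the program $\dot\alpha$ defined by $\dot\alpha(\alpha,c,x)=\alpha$. It is
preserved by all morphisms, so it is a global element of $N_{0\times\delta\to0}$. We write $T(s)$ for the
formula $T_{\dot\alpha}(s)$, and we call $T$ the \emph{generic tree}.

\begin{lem}\label{pointwise}
Let $s$ be a program of type $0$ at $S=(W,\gamma,U)$. Then $S\Vdash T(s)$ if and only if
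$s(u)\in T_\alpha$ for every $u=(\alpha,c,x)\in U$.
\end{lem}

\begin{proof}
If $S\Vdash T(s)$, we take for $d$ the constant programs. Conversely, suppose that $s(u)\in T_\alpha$ at
every point of $U$. Then, for every $S'\to S$ and every $d\in P_\delta(S')$, the equation
$\dot\alpha(s,d)=0$ holds at every point of $S'$. Therefore it is forced.
\end{proof}

\subsection*{Every node has a child}\noindent
The idea of the next proof is as follows. If a word remains in $T_\alpha$ on an open set, it cannot be
erased. Then some address of the memory must lead to it, and we find a child by allocating new addresses
beyond this one.

\begin{thm}\label{ext}
Every stage forces $\Ext(\dot\alpha)$.
\end{thm}

\begin{proof}
The formula $T(\langle\rangle)$ is forced, by lemma~\ref{pointwise}. Suppose that $S=(W,\gamma,U)$ forces
$T(s)$. We must show $S\Vdash\exists a\,T(s\cc a)$. By locality, we may assume that $s$ is a constant word.

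\para
Let $i:W\to W'$ be obtained by attaching, to each $w\in W$, a new chain of $|s|+1$ successive
descendants. The tree $W'$ is countable and has no infinite branch. We claim that:

\para
\centerline{\emph{For every $(\alpha,c',x)\in U^i$, the content of some address of $W'$ is a child of $s$.}}

\para
Put $c=c'\circ i$. Then $(\alpha,c,x)\in U$, and $s\in T_\alpha$ by lemma~\ref{pointwise}. Let $D$ be the
least set of words such that:\\
$\bullet$~~$s\in D$;\\
$\bullet$~~if $t\in T_\alpha$, and all the children of $t$ which are in $T_\alpha$ are in $D$, then $t\in D$.\\
If $t\in D$ and $t\ne s$, then $t$ has at least one child in $T_\alpha$, and all such children are in $D$.
By induction on the definition of $D$, its elements are prefixes of $s$. It follows that a sequence of
successive children in $T_\alpha$, which starts in $D$, passes through $s$ after at most $|s|$ steps.

\para
Suppose that $D$ is disjoint from $c[W]$. By the second clause, every element of $T_\alpha\setminus D$ has
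a child in $T_\alpha\setminus D$. Lemma~\ref{erase} then gives $(\alpha_\xi,c)\to(\alpha,c)$ with
$s\notin T_{\alpha_\xi}$. Since $U$ is open, we have $(\alpha_\xi,c,x)\in U$ eventually. By
lemma~\ref{pointwise}, this contradicts $S\Vdash T(s)$.\\
Thus $c(w)\in D$ for some $w\in W$. Starting from $w$, the contents along the new chain are successive
children in $T_\alpha$. They reach $s$ after at most $|s|$ steps, and the next one is a child of $s$.
This proves the claim.

\para
Now fix an enumeration of $W'$. For $u\in U^i$, consider the first address whose content is a child
of~$s$, and write this content as $s\cc a(u)$. The value $a(u)$ is determined by the contents of this
address and of the finitely many earlier ones. Hence $a$ is continuous, that is, a program at $S^i$.
Since all contents are in $T_\alpha$, lemma~\ref{pointwise} gives $S^i\Vdash T(s\cc a)$. We conclude by
lemma~\ref{witness}(ii).
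\end{proof}

\subsection*{Programs which compute a path}\noindent
Let $O$ be an open subset of $M_W$. A \emph{selector on $O$} is a continuous map $f:O\to C_{0\to0}$ such
that $f(\alpha,c)\rs m\in T_\alpha$ for every $(\alpha,c)\in O$ and every $m\in\NN$.

\begin{lem}\label{selector}
Suppose that $S=(W,\gamma,U)$ forces $\exists f\,\forall m\,T(f\rs m)$. Then there is an extension
$i:W\to W'$ such that, for each $x\in C_\gamma$, the open set $\{\mu\in M_{W'}\,;\ (\mu,x)\in U^i\}$ has a
selector.
\end{lem}

\begin{proof}
Lemma~\ref{witness}(ii) gives an extension $i$ and a program $f$ such that
$S^i\Vdash\forall m\,T(f\rs m)$. By lemma~\ref{pointwise}, the map $\mu\mapsto f(\mu,x)$ is a selector.
\end{proof}

\noindent
Wherever there is a real choice to make, a selector has to follow the memory:

\begin{lem}\label{follow}
Let $f$ be a selector on $O\subseteq M_W$, let $(\alpha,c)\in O$ and $m\ge1$. If every word of length $m$
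is in $T_\alpha$, then $f(\alpha,c)\rs m\in c[W]$.
\end{lem}

\begin{proof}
Put $s=f(\alpha,c)\rs m$ and suppose that $s\notin c[W]$. The parent of $s$ has another child, which is in
$T_\alpha$. So lemma~\ref{erase} applies with $D=\{s\}$, and gives $(\alpha_\xi,c)\to(\alpha,c)$ with
$s\notin T_{\alpha_\xi}$. Eventually $(\alpha_\xi,c)\in O$ and, by continuity, $f(\alpha_\xi,c)\rs m=s$.
This contradicts the definition of a selector.
\end{proof}

\section{A binary tree without a path}\noindent
In this section, we take $\lambda=\omega$, $\Al=\{0,1\}$ and $\delta=0$. The hypothesis (H) holds, and the
formula $T_\alpha$ is $\Pi^0_1$.\\
The space $M_W$ is now a subset of a countable product of discrete spaces, with pointwise convergence of
ordinary sequences. Since the product topology is metrizable, ``open'' has its usual meaning in $M_W$, and
a selector is continuous in the usual sense.

\para
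The set $c[W]$ may be the whole binary tree, although $W$ has no infinite branch. So we must choose the
contents of the memory against a given selector. Each time it has decided a new letter, we direct
elsewhere the addresses which it has not yet read.

\begin{lem}\label{noselector}
No non-empty open subset of $M_W$ has a selector.
\end{lem}

\begin{proof}
Let $f$ be a selector on $O$, and let $(\alpha',c)\in O$. For $L\ge1$, let $\alpha_L(s,d)$ be
$\alpha'(s,d)$ if $|s|<L$, and $0$ otherwise. The set $T_{\alpha_L}$ is the union of $T_{\alpha'}$ and of
the set of all words of length $\ge L$. Therefore $(\alpha_L,c)\in M_W$. Since $\alpha_L\to\alpha'$, we
can fix $L$ such that $(\alpha_L,c)\in O$.\\
From now on, we put $\alpha=\alpha_L$. We call \emph{filling} any $c'$ such that $(\alpha,c')\in M_W$.

\para
For $m\ge L$, we define a filling $c_m$ such that $(\alpha,c_m)\in O$, a word $s_m$ of length $m+1$, and a
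finite set $F_m\subseteq W$ closed under prefixes. We start with $c_L=c$ and $F_{L-1}=\emptyset$.\\
Given $c_m$, put $s_m=f(\alpha,c_m)\rs(m+1)$. Since $O$ is open and $f$ is continuous, we can choose
$F_m\supseteq F_{m-1}$ so that:
\[\tag{1}
\text{if a filling $c'$ agrees with $c_m$ on $F_m$, then $(\alpha,c')\in O$ and
$f(\alpha,c')\rs(m+1)=s_m$.}
\]
We define $c_{m+1}$ by induction on the depth of the address $w$:\\
$\bullet$~~If $w\in F_m$, or if $w$ has depth $\le m$, then $c_{m+1}(w)=c_m(w)$.\\
$\bullet$~~Otherwise, let $v$ be the parent of $w$. We take for $c_{m+1}(w)$ a child of $c_{m+1}(v)$ which
is different from $s_m$.\\
The addresses of the first kind form a set closed under prefixes. For an address of the second kind, both
children of $c_{m+1}(v)$ are in $T_\alpha$, because their length is $>L$. Thus $c_{m+1}$ is a filling, and
$(\alpha,c_{m+1})\in O$ by~(1).

\para
From step $m$ on, the contents of the addresses of depth $\le m$ do not change. So the $c_m$ converge to a
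filling $c_\infty$. Since the sets $F_m$ increase, $c_\infty$ agrees with $c_m$ on $F_m$. By~(1), we have
$(\alpha,c_\infty)\in O$ and:
\[f(\alpha,c_\infty)\rs(m+1)=s_m\quad\text{for every }m\ge L.\]
Put $Z_m=\{w\in W\,;\ c_\infty(w)=s_m\}$. This set is non-empty, by lemma~\ref{follow}. If $w\in Z_m$, then
$w$ has depth $m+1$, so that $c_{m+1}(w)=c_\infty(w)=s_m$, and therefore $w\in F_m$. Thus $Z_m$ is finite.
Finally, $s_m$ is the parent of $s_{m+1}$, so the parent of each element of $Z_{m+1}$ is in $Z_m$.\\
By K\"onig's lemma, $W$ has an infinite branch, which is a contradiction.
\end{proof}

\begin{thm}\label{main1}
The theory \textup{IZF\,+\,}\ACFT, and therefore also \EHA\textup{\,+\,AC}, is consistent with:
\[\exists\alpha\,\big(\Ext(\alpha)\land\neg\exists f\,\forall m\,T_\alpha(f\rs m)\big),\]
where words are binary and $T_\alpha(s)$ is $\forall n\,\alpha(s,n)=0$.\\
In particular, neither theory proves \textup{RDC}, even for $\sigma=0$ and $\Pi^0_1$ formulas $A,B$.
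\end{thm}

\begin{proof}
By theorem~\ref{ext}, $\Ext(\dot\alpha)$ is forced at every stage. Suppose that a non-empty stage
$(W,\gamma,U)$ forces $\exists f\,\forall m\,T(f\rs m)$, and let $i$ be given by lemma~\ref{selector}.
By lemma~\ref{onto}, $U^i$ is non-empty. Thus some non-empty open set has a selector, which contradicts
lemma~\ref{noselector}.\\
Hence only empty stages force this formula, and every stage forces its negation. So the displayed sentence
is valid in $\cN$. Since $\bot$ is not valid, corollary~\ref{IZF} shows that IZF\,+\,\ACFT\ does not
refute it. But it contradicts $\PATH(\{0,1\},0)$, which follows from an instance of RDC of the stated form.
\end{proof}

\begin{rem}
In this model, the sets $\{a\in\{0,1\}\,;\ T(s\cc a)\}$, for $s\in T$, are inhabited. They have no choice
function, since its iteration would give a path. Thus choice holds over every finite type, but fails for a
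family of subsets of $\{0,1\}$ indexed by a $\Pi^0_1$ set of integers.
\end{rem}

\section{Excluded middle in the lower types}\noindent
The sentence of theorem~\ref{main1} is incompatible with EM$_0$. We now show that the gap between AC and
RDC persists in the presence of EM$_n$, however large $n$ may be.

\para
We fix $n\in\NN$. We take $\lambda=(\beth_n)^+$, $\Al=\NN$, and for $\delta$ the pure type $n+1$. Here
$\beth_0=\aleph_0$ and $\beth_{k+1}=2^{\beth_k}$.

\begin{lem}\label{discrete}
If $\lev(\sigma)\le n+1$, then $C_\sigma$ is discrete and $|C_\sigma|\le\beth_{\lev(\sigma)}$. Moreover,
\textup{(H)} holds.
\end{lem}

\begin{proof}
By induction on $\sigma$. Only the case $\sigma=\rho\to\tau$ needs an argument. Then $\lev(\rho)\le n$, so
that $|C_\rho|\le\beth_n<\lambda$. By lemma~\ref{spaces}(ii), $C_\sigma$ is the discrete space of all maps
from $C_\rho$ into $C_\tau$. Its cardinal is at most
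$\beth_{\lev(\tau)}^{\ \beth_{\lev(\rho)}}=\beth_{\lev(\sigma)}$.\\
For pure types, this bound is attained. Thus $|C_\delta|=\beth_{n+1}\ge\lambda$.
\end{proof}

\noindent
Therefore, the results of sections~\ref{sec_mem} to~\ref{sec_tree} apply.

\begin{prop}\label{EM}
\textup{EM}$_n$ is valid in $\cN$.
\end{prop}

\begin{proof}
Let $\lev(\sigma)\le n$. Choose a map $\varepsilon:C_{\sigma\to0}\to C_\sigma$ such that
$p(\varepsilon p)=0$ whenever $p$ takes the value $0$. It is continuous, since $C_{\sigma\to0}$ is discrete.
We consider $\varepsilon$ as a constant program. Equations between programs are forced pointwise, so every
stage forces:
\[\forall p^{\sigma\to0}\,\forall x^\sigma\,(px=0\to p(\varepsilon p)=0).\]
Now we argue in \EHA\,+\,AC, by induction on formulas. Equations of type $0$ are decidable, and the
connectives preserve decidability. Suppose that $F(x)$ is decidable for every $x^\sigma$. By AC, there is
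$p$ such that $\forall x\,(px=0\leftrightarrow F(x))$. Then $\exists x\,F(x)$ is equivalent to
$p(\varepsilon p)=0$, which is decidable. In the same way, $\exists x\,\neg F(x)$ is decidable, and so is
its negation, which is equivalent to $\forall x\,F(x)$.
\end{proof}

\begin{thm}\label{main2}
For every $n$, the theory \textup{IZF\,+\,}\ACFT\textup{\,+\,EM}$_n$ does not prove $\PATH(\NN,n+1)$.\\
In particular, \EHA\textup{\,+\,AC\,+\,EM}$_n$ does not prove \textup{RDC}$^{n+1}$, even for $\sigma=0$.
\end{thm}

\begin{proof}
A proof uses only finitely many instances of EM$_n$. Thus, by corollary~\ref{IZF} and
proposition~\ref{EM}, it is enough to show that $\PATH(\NN,n+1)$ is not valid in $\cN$.\\
Suppose that it is. Let $W_0$ be the condition with only one address. By theorem~\ref{ext}, the stage
$(W_0,0,M_{W_0}\times C_0)$ forces $\exists f\,\forall m\,T(f\rs m)$. By lemma~\ref{selector}, there are a
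condition $W$ and a selector $f$ on the whole of $M_W$.\\
Since $\Al=\NN$, the addresses of $W$ are themselves words. Let $\alpha$ be the zero map, and put $c(w)=w$
for $w\in W$. Then $(\alpha,c)\in M_W$. By lemma~\ref{follow}, we have $f(\alpha,c)\rs m\in W$ for every
$m\ge1$. This is impossible, since $W$ has no infinite branch.
\end{proof}

\begin{cor}\label{hierarchy}
Over \EHA\textup{\,+\,AC}, the scheme \textup{RDC}$^0$ is unprovable, and each \textup{RDC}$^{n+1}$ is
strictly stronger than \textup{RDC}$^n$. The full scheme \textup{RDC} is not equivalent, over this theory,
to any finite set of sentences.
\end{cor}

\begin{proof}
The first assertion is in theorem~\ref{main1}. The scheme EM$_n$ implies RDC$^n$ by
proposition~\ref{easy}, but not RDC$^{n+1}$ by theorem~\ref{main2}. This gives the second assertion.
A finite set of consequences of RDC already follows from some RDC$^n$, so it cannot imply RDC$^{n+1}$.
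\end{proof}

\begin{thebibliography}{99}

\bibitem{beeson} M.~Beeson. \emph{Goodman's theorem and beyond.}
Pacific J. Math. 84 (1979), 1--16.

\bibitem{bishop} E.~Bishop. \emph{Foundations of constructive analysis.} McGraw-Hill, 1967.

\bibitem{CFT} L.~Cohen, S.~Abreu Faro, R.~Tate. \emph{The effects of effects on constructivism.}
Electron. Notes Theor. Comput. Sci. 347 (2019), 87--120.

\bibitem{EX} M.~Escard\'o, C.~Xu. \emph{A constructive manifestation of the Kleene--Kreisel continuous
functionals.} Ann. Pure Appl. Logic 167 (2016), 770--793.

\bibitem{fourman} M.~P.~Fourman. \emph{Sheaf models for set theory.}
J. Pure Appl. Algebra 19 (1980), 91--101.

\bibitem{FGK} S.-D.~Friedman, V.~Gitman, V.~Kanovei. \emph{A model of second-order arithmetic satisfying AC
but not DC.} J. Math. Log. 19 (2019), 1850013.

\bibitem{frittaion} E.~Frittaion. \emph{Extensional realizability and choice for dependent types in
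intuitionistic set theory.} J. Symb. Log. 88 (2023).

\bibitem{goodman} N.~D.~Goodman. \emph{Relativized realizability in intuitionistic arithmetic of all finite
types.} J. Symb. Log. 43 (1978), 23--44.

\bibitem{GM} N.~D.~Goodman, J.~Myhill. \emph{The formalization of Bishop's constructive mathematics.}
In: Toposes, algebraic geometry and logic, Lecture Notes in Math. 274, Springer, 1972, 83--96.

\bibitem{hayashi} S.~Hayashi. \emph{On set theories in toposes.}
In: Logic Symposia, Hakone 1979, 1980, Lecture Notes in Math. 891, Springer, 1981, 23--29.

\bibitem{HM} G.~van der Hoeven, I.~Moerdijk. \emph{Sheaf models for choice sequences.}
Ann. Pure Appl. Logic 27 (1984), 63--107.

\bibitem{hyland} J.~M.~E.~Hyland. \emph{Filter spaces and continuous functionals.}
Ann. Math. Logic 16 (1979), 101--143.

\bibitem{jech} T.~Jech. \emph{The axiom of choice.} North-Holland, 1973.

\bibitem{johnstone} P.~T.~Johnstone. \emph{On a topological topos.}
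Proc. London Math. Soc. 38 (1979), 237--271.

\bibitem{krivine} J.-L.~Krivine. \emph{Realizability algebras: a program to well order $\mathbb R$.}
Log. Methods Comput. Sci. 7 (3:02) (2011), 1--47.

\bibitem{MM} S.~Mac Lane, I.~Moerdijk. \emph{Sheaves in geometry and logic.} Springer, 1992.

\bibitem{troelstra} A.~S.~Troelstra (ed.). \emph{Metamathematical investigation of intuitionistic
arithmetic and analysis.} Lecture Notes in Math. 344, Springer, 1973.

\end{thebibliography}

\end{document}
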